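\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{{\bf A Short Proof of the Four-Vertex Dichotomy\\ for $k$-Critical $P_5$-Free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cameron, Goedgebeur, Huang and Shi proved that, for $k\ge 5$ and a four-vertex graph $H$, the number of $k$-vertex-critical $(P_5,H)$-free graphs is finite exactly when $H\notin\{2P_2,P_1+K_3\}$. Their proof takes the nine finite cases one at a time, and the case $H=K_4$ depends on a computer search.

We give a short proof that uses no computer and quotes only Ramsey's Theorem. One construction shows that every large $k$-vertex-critical $P_5$-free graph contains a fixed 12-vertex graph, which settles eight cases at once. In the absence of $K_4$, the same construction produces a large circular clique, from which we read off a 4-coloring.
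\end{abstract}

\section{Introduction}

We work with finite graphs without loops or parallel edges, and ``contains'' always refers to induced subgraphs. A graph is {\em $\mathcal{H}$-free} when it contains no member of the family $\mathcal{H}$; we list the members of a small family in parentheses. The symbols $P_t$, $C_t$ and $K_t$ stand for the path, cycle and complete graph of order $t$. Disjoint union is written as addition, so that $2P_2=P_2+P_2$. Colorings are proper, and $\chi$ is the chromatic number. We call $G$ {\em $k$-vertex-critical} when $\chi(G)=k$ and deleting any one vertex leaves a $(k-1)$-colorable graph.

A finite list of the $k$-vertex-critical graphs in a hereditary class gives a polynomial-time test for $(k-1)$-colorability in that class. For $P_5$-free graphs, the list is finite when $k=4$~\cite{BHS09,MM12} and infinite when $k\ge5$~\cite{HMRSV15}. Cameron, Goedgebeur, Huang and Shi determined the effect of also excluding a graph on four vertices.

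\begin{theorem}[\cite{CGHS21}]\label{thm:main}
For every integer $k\ge5$ and every four-vertex graph $H$, the number of $k$-vertex-critical $(P_5,H)$-free graphs is infinite if $H\in\{2P_2,P_1+K_3\}$, and finite otherwise.
\end{theorem}

In~\cite{CGHS21}, two of the nine finite cases are immediate, three are derived from earlier papers, and three receive separate structural proofs. The last case, $H=K_4$, is the hardest. For $k\ge6$ it rests on the 5-colorability of $(P_5,K_4)$-free graphs~\cite{ELMM13}. For $k=5$ it combines three runs of the generation program of~\cite{GS18}, the 4-colorability of $K_4$-free graphs without odd holes~\cite{CRST10}, and a list coloring analysis around a 7-antihole.

The closest later work is by Beaton and Cameron~\cite{BC26}. They apply the theorem of Chudnovsky, Kim, Oum and Seymour on large prime graphs~\cite{CKOS16} to show that large $k$-vertex-critical $P_5$-free graphs contain large half graphs. From this they obtain finiteness when $H$ is bipartite and $2P_2$-free, and when $H$ is a complete bipartite graph plus an edge. These results cover eight of the nine cases. For $K_4$ they refer to~\cite{CGHS21}, and we know of no other proof of that case.

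\subsection{Our Contributions}

We prove Theorem~\ref{thm:main} without using any of the results above. Two families of graphs guide the proof.
\begin{itemize}
\item The graph $L_q$ has vertices $0,1,\ldots,3q-1$, with $i$ adjacent to $j$ when $|i-j|\ge q$.
\item The {\em circular clique} $K_{n/q}$ has vertex set $\mathbb{Z}_n$, with $i$ adjacent to $j$ when $\|i-j\|\ge q$. Here $\|i\|$ is the distance from $i$ to the nearest multiple of $n$.
\end{itemize}

\begin{theorem}\label{thm:unavoidable}
For all $k,q\ge1$, only finitely many $k$-vertex-critical graphs are $(P_5,L_q)$-free, and only finitely many are $(P_5,K_4,K_{(4q-1)/q})$-free.
\end{theorem}

\begin{theorem}\label{thm:K4}
Every vertex-critical $(P_5,K_4)$-free graph that contains $K_{119/30}$ is 4-colorable.
\end{theorem}

Eight of the nine graphs $H$ occur in $L_4$, so Theorem~\ref{thm:unavoidable} handles them together. The two theorems, with $q=30$, settle $H=K_4$ for all $k\ge5$. The value 30 is chosen only to leave room in the estimates. Our bounds on the order of critical graphs are of Ramsey type, so we do not recover the explicit list of the two 5-vertex-critical $(P_5,K_4)$-free graphs in~\cite{CGHS21}. That list is not part of Theorem~\ref{thm:main}.

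Several ingredients have earlier sources. Lemma~\ref{lem:recolor} is a variant of a recoloring lemma in~\cite{CGHS21}. The passage to prime graphs follows~\cite{BH26,BC26}, except that we also keep track of incomparable neighborhoods. Induced matchings in prime graphs were studied in~\cite{CKOS16}, and the use of anticomplete connected sets in Lemma~\ref{lem:matching} is standard for $P_5$-free graphs (see~\cite{CELMMP14}). The graphs $K_{7/2}$ and $K_{11/3}$ appear in work of Echeverr\'ia and Henderschedt on $(2P_2,K_4)$-free graphs~\cite{EH26}. The infinite families are those of~\cite{HMRSV15,CH23}, relabeled as circular cliques. What we add is the idea of stacking several half graphs, which forces all the remaining adjacencies, and the coloring argument for Theorem~\ref{thm:K4}.

Section~\ref{sec:pre} collects the tools. Theorems~\ref{thm:unavoidable} and~\ref{thm:K4} are proved in Section~\ref{sec:new}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:classification}.

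\section{Preliminaries}\label{sec:pre}

For $X\subseteq V(G)$, let $N(X)$ consist of the vertices outside $X$ with a neighbor in $X$, and write $N(v)=N(\{v\})$ and $\chi(X)=\chi(G[X])$. Two sets are {\em complete} to each other if each vertex of one is adjacent to each vertex of the other, and {\em anticomplete} if no edge joins them. A vertex outside $X$ is {\em mixed} on $X$ if it has both a neighbor and a nonneighbor there. A nonempty set on which no vertex is mixed is {\em homogeneous}. The graph $G$ is {\em prime} if its only homogeneous sets are $V(G)$ and the singletons.

A vertex that is mixed on a connected set is mixed on one of its edges. Hence, in a $P_5$-free graph,
\begin{equation}\label{eq:mixed}
\text{no vertex is mixed on two disjoint anticomplete connected sets.}
\end{equation}

In each of $P_5$, $L_q$ and $K_{(4q-1)/q}$, distinct vertices have distinct neighborhoods. So when we exhibit one of these graphs by checking its edges and nonedges, the listed vertices are automatically distinct.

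\begin{theorem}[Ramsey's Theorem~\cite{Ram30}]
Let $n,t\ge1$. If the pairs of a sufficiently large set are labeled using $t$ labels, then some $n$-element subset has the same label on all its pairs.
\end{theorem}

Vertex-critical graphs are connected. The only other property of them that we need is the following.

\begin{lemma}\label{lem:recolor}
Let $G$ be vertex-critical and $X,Y\subseteq V(G)$. If $Y$ is complete to $N(X)$ and $\chi(X)\le\chi(Y)$, then $X\subseteq Y$.
\end{lemma}

\begin{proof}
Otherwise take $v\in X\setminus Y$ and color $G-v$ with $\chi(G)-1$ colors. At least $\chi(X)$ colors appear on $Y$, and none of them appears on $N(X)$. Coloring $X$ afresh with these colors gives a $(\chi(G)-1)$-coloring of $G$, which is impossible.
\end{proof}

\section{New Results}\label{sec:new}

\subsection{Prime Graphs}

Call a graph {\em $m$-reduced} if it is prime, is $P_5$-free, and has a coloring with at most $m$ colors in which $N(u)\not\subseteq N(v)$ for all distinct vertices $u,v$ of the same color.

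\begin{lemma}\label{lem:reduced}
Let $P_5\in\mathcal{H}$. If there are infinitely many $k$-vertex-critical $\mathcal{H}$-free graphs, then there are arbitrarily large $k^2$-reduced $\mathcal{H}$-free graphs.
\end{lemma}

\begin{proof}
We may take $k$ as small as possible. Let $s\ge1$ bound the order of the $j$-vertex-critical $\mathcal{H}$-free graphs with $j<k$, and let $G$ be a $k$-vertex-critical $\mathcal{H}$-free graph with more than $2s$ vertices.

Let $X\ne V(G)$ be homogeneous. Then $\chi(X)<k$, and Lemma~\ref{lem:recolor}, applied with $Y=X\setminus\{v\}$ for each $v\in X$, shows that $G[X]$ is vertex-critical. So $|X|\le s$. The union of two intersecting homogeneous sets is homogeneous, and $|V(G)|>2s$. Therefore the maximal homogeneous proper subsets of $V(G)$ form a partition. Any two of its parts are complete or anticomplete to each other.

Let $G'$ be induced by one vertex from each part, and let $X_v$ be the part containing $v$. Then $G'$ has at least $|V(G)|/s$ vertices. It is prime, because a homogeneous set $S$ of $G'$ gives a homogeneous set $\bigcup_{v\in S}X_v$ of $G$, and the parts are maximal. Take a $k$-coloring $\phi$ of $G$ and give $v\in V(G')$ the color $(\phi(v),\chi(X_v))$. If distinct vertices $u,v$ of the same color had $N_{G'}(u)\subseteq N_{G'}(v)$, then $X_u$ and $X_v$ would violate Lemma~\ref{lem:recolor}. So $G'$ is $k^2$-reduced.
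\end{proof}

\begin{lemma}\label{lem:matching}
An induced matching in an $m$-colorable prime $P_5$-free graph $G$ has at most $(2m)^m$ edges.
\end{lemma}

\begin{proof}
Let $t_c$ be the largest $t$ such that $G$ contains $tK_c$. Since $t_{m+1}=0$, it is enough to show that $t_c\le\max\{1,2m\,t_{c+1}\}$ for all $c\ge2$.

Suppose that $t=t_c\ge2$. Choose disjoint, pairwise anticomplete, connected sets $X_1,\ldots,X_t$, each containing a $K_c$, so that their union $Z$ is maximal. As $G$ is prime, for each $i$ some vertex $u_i\notin Z$ is mixed on $X_i$. Fix an edge $x_iy_i$ in $X_i$ with $u_i$ adjacent to $x_i$ but not to $y_i$. By~\eqref{eq:mixed}, $u_i$ is mixed on no other $X_j$; in particular, the $u_i$ are distinct. By maximality, $u_i$ has a neighbor in some other $X_j$, and so is complete to that set. Call it $Y_i$.

Keep at least $t/m$ indices $i$ for which the $u_i$ have the same color. Say that two of these indices $i,j$ are {\em linked} if $u_i$ and $u_j$ have a common neighbor $z\in Z$. In that case we may assume $z\notin X_i$. Since $y_i,x_i,u_i,z,u_j$ is not an induced $P_5$, the vertex $u_j$ has a neighbor in $X_i$, and so is complete to $X_i$. Now $x_i$ is a common neighbor outside $X_j$, so in the same way $u_i$ is complete to $X_j$.

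If $i$ were linked to two indices $j$ and $\ell$, then $x_i$ would link $j$ to $\ell$, and $y_i,u_j,y_\ell,u_i,y_j$ would be an induced $P_5$. So we can choose at least $t/(2m)$ of the indices with no two linked. For these indices, the sets $Y_i\cup\{u_i\}$ are disjoint and pairwise anticomplete, and each contains a $K_{c+1}$. Thus $t_{c+1}\ge t/(2m)$.
\end{proof}

\subsection{Large $P_5$-Free Graphs}

Fix a coloring of each $m$-reduced graph as in the definition. A {\em ladder} is a rectangular array of vertices with two properties.
\begin{itemize}
\item Each row consists of distinct vertices of one color.
\item The $i$th entry of a row is adjacent to the $j$th entry of the next row if and only if $i\le j$.
\end{itemize}
Thus consecutive rows induce a half graph. Deleting columns from a ladder leaves a ladder.

\begin{lemma}\label{lem:ladder}
For all $m,r,n\ge1$, every sufficiently large $m$-reduced graph has a ladder with $r$ rows and $n$ columns.
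\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, take vertices from a largest color class. To add a row, we may assume that $n>(2m)^m$. Start from a ladder with $r$ rows and sufficiently many columns, and let $b_1,b_2,\ldots$ be its last row.

For each pair $i<j$, choose a color class $C$ that meets $N(b_i)\setminus N(b_j)$. Then $N(b_j)\cap C$ is contained in $N(b_i)$ or disjoint from it, since otherwise $b_i$, $b_j$ and three vertices of $C$ induce a $P_5$. Label the pair by $C$ and by an alternative that holds. By Ramsey's Theorem we can keep $n+1$ columns whose pairs all have the same label. Renumber them, and put $C_i=N(b_i)\cap C$ for the common class $C$. For $1\le i\le n$, pick $c_i\in C_i\setminus C_{i+1}$.

If the sets $C_i$ are pairwise disjoint, then the $n$ edges $b_ic_i$ form an induced matching, contrary to Lemma~\ref{lem:matching}. Hence $C_1\supsetneq C_2\supsetneq\cdots\supsetneq C_{n+1}$. So the $c_j$ are distinct, and $b_i$ is adjacent to $c_j$ exactly when $i\le j$. Delete the last column and append the row $c_1,\ldots,c_n$.
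\end{proof}

\begin{lemma}\label{lem:circle}
For all $m,q\ge1$, every sufficiently large $m$-reduced graph $G$ contains $L_q$. If $G$ is also $K_4$-free, then it contains $K_{(4q-1)/q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ladder}, $G$ has a long ladder with four rows $(a_i)$, $(b_i)$, $(c_i)$, $(d_i)$. Label each pair $i<j$ by the $4\times4$ adjacency matrix between columns $i$ and $j$. By Ramsey's Theorem we can keep $4q$ columns, renumbered from 1, so that the adjacency of two entries in different columns depends only on their rows and on which column comes first. It follows that:
\begin{itemize}
\item $a_ic_j$ is an edge for $i<j$, since otherwise $a_2,b_4,a_1,b_1,c_3$ is an induced $P_5$;
\item $a_ic_j$ is an edge for $i>j$, since otherwise $a_4,b_4,a_2,c_3,b_1$ is an induced $P_5$.
\end{itemize}
The same argument, one row lower, shows that $b_id_j$ is an edge for $i\ne j$. If $G$ is $K_4$-free, then in addition:
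\begin{itemize}
\item $a_id_j$ is a nonedge for $i<j$, since otherwise $\{a_1,b_2,c_3,d_4\}$ induces a $K_4$;
\item $a_id_j$ is an edge for $i>j$, since otherwise $a_4,c_2,a_3,b_3,d_1$ is an induced $P_5$.
\end{itemize}
For $0\le i<q$, put
\[
v_i=a_{4i+1},\qquad v_{q+i}=b_{4i+2},\qquad v_{2q+i}=c_{4i+3},\qquad v_{3q+i}=d_{4i+4}.
\]
For $0\le s<t<3q$, the rules above say that $v_sv_t$ is an edge exactly when $t-s\ge q$. This gives $L_q$. If $G$ is $K_4$-free, then for $0\le s<t<4q$ they say that $v_sv_t$ is an edge exactly when $q\le t-s\le3q-1$. So $v_0,\ldots,v_{4q-2}$ induce $K_{(4q-1)/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unavoidable}]
If either class had infinitely many $k$-vertex-critical members, then by Lemma~\ref{lem:reduced} it would have arbitrarily large $k^2$-reduced members. Lemma~\ref{lem:circle} rules this out.
\end{proof}

\subsection{$K_4$-Free Graphs}

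We shall place every vertex of the graph on the circle $\mathbb{Z}_{119}$ so that distance almost determines adjacency. The neighbors of a vertex, and likewise its nonneighbors, then occupy about half of the circle, and two colors suffice for each half.

\begin{proof}[Proof of Theorem~\ref{thm:K4}]
Let $G$ be a vertex-critical $(P_5,K_4)$-free graph in which the set $R=\mathbb{Z}_{119}$ induces $K_{119/30}$. We may rotate or reflect the labels of $R$ at any time. An {\em interval} is a set $[i,j]=\{i,i+1,\ldots,j\}$.

\begin{claim}\label{clm:edge}
If $x\in V(G)$ is adjacent to $r\in R$, then no edge of $G[R]$ is anticomplete to $\{x,r\}$.
\end{claim}

\begin{proof}
Suppose that $st$ is such an edge. We may assume that $r=0$, and then that $-29\le s<0<t\le29$. Since $x,0,30,s,t$ is not an induced $P_5$, the vertex $x$ is adjacent to $30$. By symmetry it is adjacent to $-30$. But then $\{x,0,30,-30\}$ induces a $K_4$.
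\end{proof}

\begin{claim}\label{clm:interval}
Every vertex $x$ with a neighbor in $R$ is complete to an interval of 58 vertices of $R$.
\end{claim}

\begin{proof}
As $R$ contains a triangle, $x$ is not complete to $R$. We may assume that $I=[1,\ell]$ is a longest interval in $N(x)$, so $x$ is adjacent to neither $0$ nor $\ell+1$. If $29\le\ell\le57$, then the edge $\{0,\ell+1\}$ is anticomplete to $\{x,29\}$, contrary to Claim~\ref{clm:edge}.

Suppose that $\ell\le28$. For each $i\in I$, the edge $\{0,i+29\}$ is anticomplete to $i$, so $x$ is adjacent to $i+29$ by Claim~\ref{clm:edge}. Thus $I+29$ is again a longest interval in $N(x)$. Repeating this step, we find that $x$ is adjacent to $1+29j$ for all $j\ge0$. Since 29 and 119 are coprime, $x$ is complete to $R$, a contradiction. So $\ell\ge58$.
\end{proof}

For each vertex $x$ with a neighbor in $R$, choose a {\em position} $p(x)\in\mathbb{Z}_{119}$ such that $x$ is complete to
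\[
[p(x)+31,\,p(x)+88]=\{r\in R:\|r-p(x)\|\ge31\}.
\]
For $x\in R$ we take $p(x)=x$.

\begin{claim}\label{clm:distance}
Let $x$ and $y$ have positions, and let $d=\|p(x)-p(y)\|$. Then $x$ and $y$ are nonadjacent if $d\le27$, and adjacent if $d\ge35$.
\end{claim}

\begin{proof}
We may assume that $p(x)=0$ and $p(y)=d\le59$. If $d\le27$, then $x$ and $y$ are both complete to the edge $\{58,88\}$, so they are nonadjacent.

Now let $d\ge35$. Since $3\le d-32\le27$, the first part shows that $x$ is nonadjacent to $d-32$, and that $32$, $d$ and $y$ are pairwise nonadjacent. Also, $32$ is nonadjacent to $d-32$. So $32,x,d,d-32,y$ is an induced $P_5$ unless $x$ is adjacent to $y$.
\end{proof}

In fact, every vertex has a position. Otherwise, since $G$ is connected, some vertex $z$ with no neighbor in $R$ is adjacent to a vertex $x$ that has a position, say $p(x)=0$. Then $z,x,40,-20,20$ is an induced $P_5$ by Claim~\ref{clm:distance}.

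Let $v$ be the vertex $0$ of $R$, and put $A=N(v)$ and $B=V(G)\setminus A$.

\begin{claim}\label{clm:bipartite}
Both $G[A]$ and $G[B]$ are bipartite.
\end{claim}

\begin{proof}
By Claim~\ref{clm:distance}, we can regard the positions in $A$ as integers in $[28,91]$, and those in $B$ as integers in $[-34,34]$. Suppose that $A$ or $B$ contains an odd cycle. The position changes by at least 28 along each edge of the cycle, and it cannot alternately rise and fall all the way around. So the cycle has consecutive vertices $x,y,z$ with
\[
p(x)+28\le p(y)\le p(z)-28.
\]
Then $56\le p(z)-p(x)\le68$, so $x$ is adjacent to $z$ by Claim~\ref{clm:distance}. As $G$ is $K_4$-free, the triangle $xyz$ is not in $A$. Hence it lies in $B$, which gives
\[
-34\le p(x)\le-22,\qquad -6\le p(y)\le6,\qquad 22\le p(z)\le34.
\]
Since $y$ has a neighbor in $B$, we have $y\ne v$. Lemma~\ref{lem:recolor}, with $X=\{v\}$ and $Y=\{y\}$, gives a neighbor $w$ of $v$ that is not adjacent to $y$. By Claim~\ref{clm:distance}, $28\le\|p(w)\|\le34+6$. Reflecting $R$ and exchanging $x$ with $z$ if necessary, we may assume that $p(w)\in[28,40]$.

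Now $w$, $z$ and the vertex $45$ of $R$ all have positions in $[22,45]$, so they are pairwise nonadjacent. Moreover, $45$ is adjacent to $v$ and to $y$. Thus $w,v,45,y,z$ is an induced $P_5$, a contradiction.
\end{proof}

Two colors on $A$ and two other colors on $B$ give a 4-coloring of $G$.
\end{proof}

\section{A Complete Classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the infinite cases. Let $q\ge1$, $n=(k-1)q+1$ and $G=K_{n/q}$. Rotations are automorphisms of $G$.

An independent set containing $0$ lies in $[1-q,q-1]$ and has at most one of $i$ and $i-q$ for each $1\le i<q$. So independent sets have at most $q$ vertices, and $\chi(G)\ge k$. After deleting any vertex, the rest splits into $k-1$ independent intervals of $q$ vertices. Hence $G$ is $k$-vertex-critical.

The nonneighbors of $0$ are covered by two independent intervals, so $G$ is $(P_1+K_3)$-free. Up to rotation, every edge is $\{0,d\}$ with $q\le d\le n/2$. Since $n>4q$, the vertex $d$ is complete to $[1-q,0]$. So the common nonneighbors of $0$ and $d$ lie in the independent set $[1,q-1]$. Thus $G$ is $2P_2$-free, and in particular $P_5$-free. Letting $q$ vary settles $H=2P_2$ and $H=P_1+K_3$.

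Nine graphs on four vertices remain. All of them except $K_4$ are contained in $L_4$, as the table shows.
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$H$ & vertices of $L_4$ & $H$ & vertices of $L_4$\\
\hline
$4P_1$ & $0,1,2,3$ & $P_4$ & $0,1,4,5$\\
$P_2+2P_1$ & $0,1,2,4$ & $C_4$ & $0,1,5,6$\\
$P_1+P_3$ & $0,1,2,5$ & paw & $0,1,4,8$\\
claw & $0,1,2,6$ & diamond & $0,1,5,9$
\end{tabular}
\end{center}
For these eight graphs, every $H$-free graph is $L_4$-free, and Theorem~\ref{thm:unavoidable} gives finiteness. Finally, let $H=K_4$. Since $k\ge5$, every $k$-vertex-critical $(P_5,K_4)$-free graph is $K_{119/30}$-free by Theorem~\ref{thm:K4}. By Theorem~\ref{thm:unavoidable} with $q=30$, there are finitely many such graphs.
\end{proof}

Theorem~\ref{thm:unavoidable} gives finiteness for every graph $H$, of any order, that is contained in some $L_q$. All such graphs are 3-colorable. This suggests a question about two 4-chromatic cases listed as open in~\cite{BC26}.

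\medskip
\noindent{\bf Problem.} Can ladders with more rows decide whether the number of $k$-vertex-critical $(P_5,H)$-free graphs is finite when $H$ is $K_5$ minus an edge, or the complement of $P_3+2P_1$?

\end{document}
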